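\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\half}{\tfrac12}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[How many solid lines make a Jordan algebra?]{How many solid lines make an axial algebra of Jordan type $\half$ a Jordan algebra?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Desmet proved that a primitive axial algebra of Jordan type $\half$ is a Jordan algebra if every pair of its generators generates a solid line, assuming in characteristic $3$ that the generators span the algebra. We show that in a connected algebra two solid lines through one axis, in general position, are already enough. So are any eight independent solid lines through one axis, whereas seven are not. In characteristic $3$, we show that the spanning assumption can be dropped if the algebra has no $1$-dimensional quotient or has at most four generators, and we give a counterexample with five generators.
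\end{abstract}
\maketitle

\section{Introduction}
Hall, Rehren and Shpectorov \cite{HRS} defined primitive axial algebras $(A,X)$ of Jordan type $\eta$. These are commutative algebras generated by a set $X$ of primitive idempotents, called axes, whose eigenspaces multiply like the Peirce spaces of a Jordan algebra. For $\eta\neq\half$ they come from $3$-transposition groups, as quotients of Matsuo algebras. For $\eta=\half$ Jordan algebras give further examples, and it is a basic problem to recognize them; see the surveys \cite{MS,GSh}.

Gorshkov, Shpectorov and Staroletov \cite{GSS} approached this problem through the \emph{lines} $\gen{a,b}$ generated by two axes. A line is \emph{solid} if all its primitive idempotents are axes of $A$. All lines of a Jordan algebra are solid. Desmet \cite[Theorem~1.3]{D} proved the converse: $A$ is a Jordan algebra if $\gen{a,b}$ is solid for all $a,b\in X$, provided that $X$ spans $A$ when the characteristic is $3$. Some non-Jordan algebras also have solid lines with infinitely many axes \cite[Example~7.2]{GSS}, and the Matsuo algebras of this kind were determined in \cite{D2}, again outside characteristic $3$. This leaves two questions. How many solid lines are needed to force the Jordan identity, and is the assumption in characteristic $3$ necessary?

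Write $(\cdot,\cdot)$ for the Frobenius form of $A$ and $A^\perp$ for its radical. The \emph{projection graph} joins distinct $a,b\in X$ when $(a,b)\neq0$, and $(A,X)$ is \emph{connected} if this graph is. For an axis $a$, let $\pi_a$ be the projection onto the $\half$-eigenspace of $a$. We call lines $\gen{a,b_1},\dots,\gen{a,b_m}$ \emph{independent} if the Gram matrix of $\pi_a(b_1),\dots,\pi_a(b_m)$ is invertible. The \emph{solid rank} $r(a)$ is the rank of the Frobenius form on
\[ S(a)=\langle\,\pi_a(b)\mid b\text{ is an axis and }\gen{a,b}\text{ is solid}\,\rangle, \]
computed over an algebraic closure. Our first theorem replaces a condition on all pairs of generators by a condition at one axis. The algebra may be infinite-dimensional and its form may be degenerate.

\begin{theorem}\label{thm:local}
Let $(A,X)$ be a connected primitive axial algebra of Jordan type $\half$ over a field $\F$ with $\kar\F\neq2$, and let $a$ be an axis. Each of the following conditions implies that $A$ is a Jordan algebra.
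\begin{enumerate}
\item There are two solid lines $\gen{a,b}$ and $\gen{a,c}$ such that
\begin{equation}\label{eq:generic}
(\alpha+\beta+\gamma-2\psi-1)(\alpha\beta\gamma-\psi^2)\neq0,
\end{equation}
where $\alpha=(a,b)$, $\beta=(b,c)$, $\gamma=(a,c)$ and $\psi=(a,bc)$.
\item We have $r(a)\notin\{0,1,3,7\}$. This holds in particular if $a$ lies on eight independent solid lines.
\item The solid lines through $a$ span $A$.
\end{enumerate}
\end{theorem}

A line $\gen{a,b}$ with $(a,b)\neq\tfrac14$ is always solid, so by (i) four values of the form can certify that the whole algebra is Jordan. The next result shows that (ii) is best possible and that \eqref{eq:generic} cannot be omitted.

\begin{theorem}\label{thm:sharp}
Let $\F$ be algebraically closed with $\kar\F\neq2$, and let $r\in\{0,1,3,7\}$. There is a connected primitive axial algebra of Jordan type $\half$ over $\F$ that is not Jordan and has an axis of solid rank $r$.
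\end{theorem}

The other two theorems concern lines between generators, and answer the second question. Connectedness is no longer assumed.

\begin{theorem}\label{thm:forest}
Let $(A,X)$ be a primitive axial algebra of Jordan type $\half$ over a field $\F$ with $\kar\F\neq2$. Suppose that each component of the projection graph has a spanning tree whose edges generate solid lines. Then $A/A^\perp$ is a Jordan algebra. If $A$ itself is not, then $\kar\F=3$, and there are a component $X_0$ with $|X_0|\geq5$ and an algebra homomorphism $A\to\F$ that is $1$ on $X_0$ and $0$ on $X\setminus X_0$.
\end{theorem}

\begin{theorem}\label{thm:three}
Over every field of characteristic $3$ there is a connected primitive axial algebra $(A,X)$ of Jordan type $\half$, with $|X|=5$ and $\dim A=416$, that is not Jordan although $\gen{a,b}$ is solid for all $a,b\in X$.
\end{theorem}

Thus $n-1$ lines suffice for a connected $n$-generated algebra outside characteristic $3$. In characteristic $3$, a list of lines that works for all such algebras must have length at least of order $n^3$ (Proposition~\ref{prop:cubic}). We do not know whether there is such a list in which the axes are words of length bounded independently of $n$.

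We now describe the proofs. In Section~\ref{sec:classes} we take up the suggestion of \cite{MS,GSS} to study the geometry of all axes, and divide the axes into \emph{solid classes}. Between two different classes the form is constantly $0$ or constantly $\tfrac14$. This rests on moving axes into general position, an argument taken from \cite[Lemma~6.6]{D}, where it is credited to a conversation with Shpectorov. For $\kar\F\neq3$, Theorem~\ref{thm:forest} also follows quickly from that lemma, so its new content lies in characteristic $3$.

The main step towards Theorem~\ref{thm:local} is Proposition~\ref{prop:cross}. If the form equals $\tfrac14$ between two classes, then one class provides vector fields of constant length on the other. Differentiating them gives a vector cross product, and Hurwitz's theorem applies. This is an algebraic counterpart of the way in which the $7$-sphere appears in the work of Cartan and Schouten \cite{CS} on absolute parallelisms. The examples for Theorem~\ref{thm:sharp} accordingly come from octonion triality. In characteristic $3$ we have $1=\tfrac14$, so the form can also be constantly $\tfrac14$ within one class. Such a class is a Hall triple system, and this is the source of Theorem~\ref{thm:three}.

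\section{Preliminaries}
All fields have characteristic different from $2$. For a commutative algebra $A$ and $x,y\in A$, let $L_x$ be multiplication by $x$, let $A_\lambda(x)$ be its $\lambda$-eigenspace, and put $D_{x,y}=[L_x,L_y]$. We write $\langle Y\rangle$ for the span of a subset $Y$ and $\gen{Y}$ for the subalgebra it generates.

\begin{definition}
An \emph{axis} is an idempotent $a\neq0$ with $A=\F a\oplus A_0(a)\oplus A_{1/2}(a)$ and
\[ A_0(a)^2\subseteq A_0(a),\qquad A_0(a)A_{1/2}(a)\subseteq A_{1/2}(a),\qquad A_{1/2}(a)^2\subseteq \F a\oplus A_0(a). \]
Its \emph{Miyamoto involution} is the automorphism $\tau_a=1-2\pi_a$. If a set $X$ of axes generates $A$, then $(A,X)$ is a \emph{primitive axial algebra of Jordan type $\half$}. For axes $a,b$, the line $\gen{a,b}$ is \emph{solid} if, over an algebraic closure, each of its primitive idempotents is an axis of $A$.
\end{definition}

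So axes are always primitive, and need not lie in $X$. A set $Y$ of axes is \emph{closed} if $Y^{\tau_y}=Y$ for all $y\in Y$. The following facts are standard; see \cite{HRS,HSS} and \cite[Section~2]{D}.

\begin{lemma}\label{lem:basic}
Let $A$ be a primitive axial algebra of Jordan type $\half$, and let $a,b$ be axes.
\begin{enumerate}
\item There is a unique symmetric bilinear form with $(xy,z)=(x,yz)$ for all $x,y,z$ and $(c,c)=1$ for all axes $c$. This \emph{Frobenius form} is invariant under $\Aut(A)$.
\item We have $x^{\tau_a}=x+4(a,x)a-4ax$. In particular, a closed set spans a subalgebra.
\item The line $\gen{a,b}$ is spanned by $a,b,ab$, and $D_{a,x}=D_{a,\pi_a(x)}$ for all $x\in A$. In particular, $D_{a,x}\in\F D_{a,b}$ for all $x\in\gen{a,b}$.
\end{enumerate}
\end{lemma}

Since $\tau_a$ negates $A_{1/2}(a)$, we also have:
\begin{equation}\label{eq:const}
\text{if $(c,\cdot)$ is constant on a $\tau_a$-invariant set $Y$, then $c\perp\langle Y\rangle\cap A_{1/2}(a)$.}
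\end{equation}
We will use the next three results.

\begin{theorem}[{\cite[Theorems~1.1--1.3]{D}}]\label{thm:D}
Let $A$ be a primitive axial algebra of Jordan type $\half$, and let $a,b$ be axes.
\begin{enumerate}
\item If $(a,b)\neq\tfrac14$, then $\gen{a,b}$ is solid.
\item The line $\gen{a,b}$ is solid if and only if $D_{a,b}$ is a derivation of $A$.
\item Let $Y$ be a set of axes that spans $A$. Then $A$ is Jordan if and only if any two elements of $Y$ generate a solid line.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2 and Section~4]{GSt}}]\label{thm:GS}
Over an algebraically closed field $\F$, three axes satisfying \eqref{eq:generic} generate a copy of the simple Jordan algebra $M_3(\F)^+$.
\end{theorem}

\begin{lemma}[Hurwitz]\label{lem:hurwitz}
Let $U\neq0$ be a vector space with a non-degenerate symmetric bilinear form, and put $G(x,y)=(x,x)(y,y)-(x,y)^2$. Suppose that $U$ has a bilinear product $\times$ such that $(x\times y,z)$ is alternating and $(x\times y,x\times y)=\mu G(x,y)$ for a constant $\mu\neq0$. Then $\dim U\in\{1,3,7\}$.
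\end{lemma}
\begin{proof}
After multiplying the form by $\mu$ we have $\mu=1$. The rule $xy=-(x,y)1+x\times y$ then makes $\F1\oplus U$ a unital composition algebra. Such an algebra has dimension $1$, $2$, $4$ or $8$, even when finite dimension is not assumed \cite[Theorem~1.6.2]{SV}.
\end{proof}

In any commutative algebra, put
\begin{align*}
\Delta(x,y;z,u)&=D_{x,y}(zu)-(D_{x,y}z)u-z(D_{x,y}u),\\
H(x;y,z,u)&=y(x(zu))+z(x(uy))+u(x(yz)).
\end{align*}
Thus $\gen{a,b}$ is solid exactly when $\Delta(a,b;\cdot,\cdot)=0$. Expanding gives
\begin{equation}\label{eq:H}
\Delta(x,y;z,u)=H(y;x,z,u)-H(x;y,z,u).
\end{equation}
As $H$ is symmetric in its last three arguments, it follows that
\begin{equation}\label{eq:cyclic}
\Delta(x,y;z,u)+\Delta(y,z;x,u)+\Delta(z,x;y,u)=0.
\end{equation}
Our examples will be verified with the following lemma.

\begin{lemma}\label{lem:construct}
Let $A$ be a commutative algebra with a symmetric bilinear form, spanned by a set $Y$ of idempotents of norm $1$. Suppose that for each $a\in Y$ the map $\sigma_a\colon x\mapsto x+4(a,x)a-4ax$ is an isometric automorphism with $\sigma_a^2=1$. Then each $a\in Y$ is an axis with $\tau_a=\sigma_a$, and the form is the Frobenius form.
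\end{lemma}
\begin{proof}
The operators $L_a=\tfrac14(1-\sigma_a)+(a,\cdot)a$ are self-adjoint, so the form is associative. Since $\sigma_a$ fixes $a$, the same formula shows that $L_a$ is $\half$ on the $(-1)$-eigenspace of $\sigma_a$ and $0$ on the fixed vectors orthogonal to $a$. The fusion rules hold because $\sigma_a$ is an automorphism and $(a,zz')=(az,z')=0$ for $z,z'\in A_0(a)$.
\end{proof}

\section{Solid classes}\label{sec:classes}
In this section and the next, $(A,X)$ is a primitive axial algebra of Jordan type $\half$ over an algebraically closed field $\F$, and $\Omega$ is the set of all its axes.

\begin{definition}
Two axes $a,b$ are \emph{adjacent} if $(a,b)\neq0$ and $\gen{a,b}$ is solid. The connected components of this graph on $\Omega$ are the \emph{solid classes}, or just \emph{classes}. A \emph{curve} in a class $B$ is an element $p\in A\otimes\F(t)$ without poles at $0$ and $1$ such that $p(t)\in B$ for all but finitely many $t\in\F$.
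\end{definition}

Automorphisms permute the classes. Hence every class $B$ is closed, and $\langle B\rangle$ is a subalgebra.

\begin{lemma}\label{lem:curves}
Let $B$ be a class and $a\in B$.
\begin{enumerate}
\item If $\gen{a,b}$ is solid, there is a curve $m$ in $B$ with $m(0)=a$ and $\pi_a(b)\in\F m'(0)$. If also $(a,b)\neq0$, we can arrange that $m(1)$ is an axis with $a^{\tau_{m(1)}}=b$.
\item Each $b\in B$ is conjugate to $a$ under $\Aut(A)$, and there is a curve $p$ in $B$ with $p(0)=a$ and $p(1)=b$.
\item If $b$ is an axis with $(a,b)=0$, then $\tau_b$ stabilizes $B$ and $ab\in\langle B\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use the following families of primitive idempotents of $\gen{a,b}$, from \cite[Section~3]{D}. If $(a,b)\neq0,1$, there is a family $a_\lambda=\lambda v_++\half u+\lambda^{-1}v_-$ with $a_\lambda^{\tau_{a_\nu}}=a_{\nu^2/\lambda}$, $a=a_1$ and $b=a_\mu$, where $\mu\neq1$. Take $m(t)=a_{1+t(\nu-1)}$ with $\nu^2=\mu$. Then $m'(0)=(\nu-1)(v_+-v_-)$, and $\pi_a(b)=\half(a_\mu-a_{1/\mu})$ is a multiple of it. If $(a,b)=1$, there is a family $a_\lambda=a+\lambda v+\lambda^2v^2$ with $v=\pi_a(b)$, $a_\lambda^{\tau_{a_\nu}}=a_{2\nu-\lambda}$ and $b=a_1$. Take $m(t)=a_{t/2}$. If $(a,b)=0$, then $\pi_a(b)=2ab$, and we take the family $m(t)=a+t\,ab$.

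In each case $m(t)$ is an axis wherever it is defined, and $D_{a,m(t)}$ is a derivation by Lemma~\ref{lem:basic}(iii). As $(a,m(0))=1$, almost all $m(t)$ are adjacent to $a$.

(ii) We use induction on the distance from $a$. Suppose that $p$ joins $a$ to $b$ and that $c$ is adjacent to $b$. Let $m$ be the curve from (i) for the pair $b,c$. Then $c=b^{\tau_{m(1)}}$, and by Lemma~\ref{lem:basic}(ii), $p(t)^{\tau_b\tau_{m(t)}}$ is a curve in $B$ that joins $a$ to $c$.

(iii) The axis $a^{\tau_b}=a-4ab$ satisfies $(a,a^{\tau_b})=1$. It is adjacent to $a$ by Theorem~\ref{thm:D} and Lemma~\ref{lem:basic}(iii), and both claims follow.
\end{proof}

\begin{proposition}\label{prop:dich}
Let $B,C$ be classes, possibly equal. Then $(b,c)=\tfrac14$ for all $b\in B$, $c\in C$, or $\gen{b,c}$ is solid for all $b\in B$, $c\in C$.
\end{proposition}
\begin{proof}
Suppose that $(b_0,c_0)\neq\tfrac14$ for some $b_0\in B$, $c_0\in C$. Join $b_0$ to $b$ by a curve $p$ in $B$, and $c_0$ to $c$ by a curve $q$ in $C$. For almost all $t$ we have $(p(t),q(t))\neq\tfrac14$, so $\gen{p(t),q(t)}$ is solid. For fixed $x,y\in A$, the rational function $\Delta(p(t),q(t);x,y)$ is therefore zero. Now put $t=1$.
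\end{proof}

We call two different classes \emph{linked} if the form between them is constantly $\tfrac14$. A class $B$ is of \emph{Hall type} if $\kar\F=3$ and $(a,b)=1$ for all $a,b\in B$.

\begin{corollary}\label{cor:classes}
Let $B$ be a class and $a\in B$, and put $J=\langle B\rangle$.
\begin{enumerate}
\item Every other class is orthogonal or linked to $B$.
\item We have $S(a)\subseteq J_{1/2}(a)$. If $B$ is of Hall type, then $r(a)=0$. Otherwise $J$ is a Jordan algebra and $S(a)=J_{1/2}(a)$.
\item If $(A,X)$ is connected and $B\neq\Omega$, then some class is linked to $B$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:dich}, because axes in different classes are not adjacent.

For (ii), let $\gen{a,b}$ be solid. Either $b\in B$, or $(a,b)=0$ and $\pi_a(b)=2ab\in J$. This gives the inclusion. If $B$ is of Hall type, the form vanishes on $J_{1/2}(a)$ by \eqref{eq:const}. Otherwise any two axes of $B$ generate a solid line, by Proposition~\ref{prop:dich} and $(a,a)=1$. Then $S(a)=J_{1/2}(a)$, and $J$ is Jordan by Theorem~\ref{thm:D}.

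If (iii) fails, then $B$ is orthogonal to $\Omega\setminus B$, and both sets are closed by Lemma~\ref{lem:curves}(iii). One of them contains $X$ and hence spans $A$. The other then lies in $A^\perp$, which contains no axis.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}
Until the final proof of this section, we fix a class $B$ that is not of Hall type and is linked to a class $C$. We fix $e\in B$, and put $J=\langle B\rangle$ and $T=J_{1/2}(e)$.

\subsection{The cross product}
We first explain how to differentiate a quadratic relation that holds on $B$.

\begin{lemma}\label{lem:diff}
Let $\Phi$ be a symmetric bilinear map from $J\times J$ to a vector space, with $\Phi(a,a)=0$ for all $a\in B$. Then
\[ \Phi(a,y)=0\qquad\text{and}\qquad\Phi(\partial a,\partial a)+\Phi(a,\partial^2a)=0 \]
for all $a\in B$, all $y\in J_{1/2}(a)$ and all derivations $\partial$ of $J$.
\end{lemma}
\begin{proof}
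For $b\in B$ the line $\gen{a,b}$ is solid. With $m$ as in Lemma~\ref{lem:curves}(i), differentiating $\Phi(m(t),m(t))=0$ at $t=0$ gives $\Phi(a,\pi_a(b))=0$. These vectors $\pi_a(b)$ span $J_{1/2}(a)$, which proves the first equation. Since $\partial a\in J_{1/2}(a)$ for every $a\in B$, the map $(x,x')\mapsto\Phi(\partial x,x')+\Phi(x,\partial x')$ also satisfies the hypothesis. Apply the first equation to this map, with $y=\partial a$.
\end{proof}

\begin{proposition}\label{prop:cross}
There is a bilinear product $\times$ on $T$ such that $(v\times y,z)$ is alternating and
\begin{equation}\label{eq:gauss}
(v\times y,v\times y)=(v^2,y^2)-(vy,vy)\qquad\text{for all }v,y\in T.
\end{equation}
\end{proposition}
\begin{proof}
Fix $c\in C$ and write $\tilde x=x^{\tau_c}$. For $a\in B$ we have $(a,c)=\tfrac14$, so $\tilde a=c^{\tau_a}$ by Lemma~\ref{lem:basic}(ii). Hence $\tau_{\tilde a}=\tau_c\tau_a\tau_c$ interchanges $a$ and $c$, and therefore also $B$ and $C$.

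Let $v\in T$ and put $u=v^{\tau_{\tilde e}}\in\langle C\rangle\cap A_{1/2}(c)$. For $a\in B$ we have $(a,u)=0$ by \eqref{eq:const}, and so also $(\tilde a,u)=-(a,u)=0$. Define
\[ \ell_vx=4(c,x)u-4\tilde xu\qquad(x\in J). \]
This is linear in $v$ and in $x$. For $a\in B$ it gives $\ell_va=u-4\tilde au=v^{\tau_{\tilde e}\tau_{\tilde a}}$. The automorphism $\tau_{\tilde e}\tau_{\tilde a}$ stabilizes $B$ and sends $e$ to $a$. Thus $\ell_v$ maps $J$ to itself, and
\begin{equation}\label{eq:field}
\ell_ve=v,\qquad \ell_va\in J_{1/2}(a),\qquad(\ell_va,\ell_va)=(v,v)\qquad(a\in B).
\end{equation}
Moreover, $\ell_v$ is skew-adjoint. Indeed, for $a,b\in B$, applying $\tau_c$ gives
\[ (\ell_va,b)=-4(u,\tilde ab)=4(u,a\tilde b)=-(a,\ell_vb). \]

For $y\in T$, let $\partial_y$ be the derivation $4D_{y,e}$ of the Jordan algebra $J$. For $y,z\in T$ we have $e(yz)=\half(y,z)e$. It follows that, for $y,z,y',z'\in T$,
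\begin{equation}\label{eq:partial}
\partial_ye=y,\qquad\partial_yz=2yz-2(y,z)e,\qquad(\partial_yz,\partial_{y'}z')=4(yz,y'z').
\end{equation}
In particular $\partial_yz\perp T$ and $(1-2L_e)\partial_yz=2yz$.

By \eqref{eq:field}, Lemma~\ref{lem:diff} applies to
\[ \Phi(x,x')=x\,\ell_vx'+x'\,\ell_vx-2(c,x)\ell_vx'-2(c,x')\ell_vx. \]
For $y\in T$ we have $(c,y)=0$ by \eqref{eq:const}, so $\Phi(e,y)=0$ reads $(1-2L_e)\ell_vy=2vy$. Consequently
\[ v\times y:=\half(\ell_vy-\partial_vy) \]
lies in $T$. Since $\ell_v$ is skew-adjoint, $(v\times y,y)=0$.

Lemma~\ref{lem:diff} also applies to $\Phi(x,x')=(\ell_vx,\ell_vx')-(v,v)(x,x')$. Its first equation gives $(v,\ell_vy)=0$, that is, $(v\times y,v)=0$. So $(v\times y,z)$ is alternating. We use the second equation with $a=e$ and $\partial=\partial_y$. As $(y,y)+(e,\partial_yy)=0$, it gives
\[ (\ell_vy,\ell_vy)=-(v,\ell_v\partial_yy)=(\ell_vv,\partial_yy)=(\partial_vv,\partial_yy)=4(v^2,y^2). \]
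On the other hand, $\ell_vy=\partial_vy+2\,v\times y$ is an orthogonal sum. By \eqref{eq:partial}, the left-hand side therefore equals $4(vy,vy)+4(v\times y,v\times y)$.
\end{proof}

\subsection{The dimension}
In a general Jordan algebra, the right-hand side of \eqref{eq:gauss} is not a multiple of the function $G$ of Lemma~\ref{lem:hurwitz}. A parity argument shows that in our situation it is.

\begin{proposition}\label{prop:dim}
The Frobenius form on $T$ has rank $0$, $1$, $3$ or $7$, and no subalgebra of $J$ that contains $e$ is isomorphic to $M_3(\F)^+$.
\end{proposition}
\begin{proof}
We factor out the radical of the form on $J$. The product $\times$ descends, because $(v\times y,z)$ is alternating, and a simple subalgebra containing $e$ embeds in the quotient. So we may assume that the form on $J$ is non-degenerate and that $T\neq0$. Peirce spaces are then mutually orthogonal and non-degenerate. We use their multiplication rules \cite[Section~III.1]{J} freely.

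Put $K(x,y)=(x\times y,x\times y)$ and $R_xy=x^2y-x(xy)$ for $x,y\in T$. Then \eqref{eq:gauss} says that $K(x,y)=(R_xy,y)$, and polarizing in $y$ gives
\begin{equation}\label{eq:square}
R_xy=-x\times(x\times y).
\end{equation}

\emph{Step 1: the eigenvalues of $R_x$.} Let $v\in T$ with $(v,v)=2$. Then $v^2=e+f$ with $f\in J_0(e)$. The Jordan identity $(v^2e)v=v^2(ev)$ gives $v^3=v$. So $f$ is an idempotent, $fv=\half v$, and $(f,f)=(v,vf)=1$. Since $v^2$ is the unit of $J_1(e+f)$, the operator $2L_v^2-L_{v^2}$ is an automorphism of this subalgebra. It sends $e$ to $f$, so $J_1(f)=\F f$.

Write $T=P_v\oplus Q_v$, where $P_v=T\cap J_{1/2}(f)$ and $Q_v=T\cap J_0(f)$. For $x,x'\in P_v$ we have $xx'\in\F e+\F f$, and hence $xx'=\half(x,x')(e+f)$. The Peirce rules then give
\begin{equation}\label{eq:clifford}
x(x'y)+x'(xy)=(xx')y=\tfrac14(x,x')y\qquad\text{for }y\in J_{1/2}(e+f).
\end{equation}
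Therefore, for $x\in P_v$,
\begin{equation}\label{eq:eigen}
R_xy=\half\bigl((x,x)y-(x,y)x\bigr)\quad(y\in P_v),\qquad R_xy=\tfrac18(x,x)y\quad(y\in Q_v).
\end{equation}

\emph{Step 2: $P_v$ or $T$ has odd finite dimension.} Suppose that $\kar\F\neq3$, so that $\half\neq\tfrac18$. For non-isotropic $x\in P_v$, the space $P_v$ is the sum of the eigenspaces of $R_x$ for $0$ and $\half(x,x)$. By \eqref{eq:square} it is invariant under $y\mapsto x\times y$. Such $x$ span $P_v$, so $P_v$ is closed under $\times$. As $K=\half G$ on $P_v$, Lemma~\ref{lem:hurwitz} applies to $P_v$.

If $\kar\F=3$, then $\half=\tfrac18$, and \eqref{eq:eigen} gives $K(v,y)=\half G(v,y)$ for all $y\in T$. This holds for every $v$ of norm $2$, so by homogeneity and density it holds for all $v\in T$. Now Lemma~\ref{lem:hurwitz} applies to $T$.

\emph{Step 3: $P_v=\F v$ or $Q_v=0$.} Suppose not. Choose $v'\in P_v$ orthogonal to $v$, and $y\in Q_v$, both of norm $2$. Write $y^2=e+g$. Since $y\in J_0(f)$, the idempotents $e,f,g$ are pairwise orthogonal, and $P_v$ and $P_y$ are their Peirce spaces $J_{12}$ and $J_{13}$.

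The operator $\iota=4L_vL_{v'}$ preserves both $Q_v$ and its subspace $P_y$. By \eqref{eq:clifford}, it is skew-adjoint on $Q_v$ with $\iota^2=-1$. So $(\iota\,\cdot,\cdot)$ is a non-degenerate alternating form on $Q_v$ and on $P_y$. In particular $P_y\neq\F y$. Since $v\in Q_y$, we may interchange $v$ and $y$, and we find that $P_v$ has a non-degenerate alternating form too. Hence neither $P_v$ nor $T=P_v\oplus Q_v$ has odd finite dimension, contrary to Step~2.

\emph{Step 4: conclusion.} By Step~3 and \eqref{eq:eigen}, the polynomial function
\[ (v,v)\bigl(K(v,y)-\half G(v,y)\bigr)\bigl(K(v,y)-\tfrac18G(v,y)\bigr) \]
vanishes for all $v,y\in T$. As $\F$ is infinite, $K=\half G$ or $K=\tfrac18G$. By Lemma~\ref{lem:hurwitz}, $\dim T\in\{1,3,7\}$.

Finally, suppose that $e$ lies in a copy of $M_3(\F)^+$. Being primitive, $e$ can be taken to be the matrix unit $E_{11}$. Then $v=E_{12}+E_{21}$ has norm $2(e,v^2)=2$, while $E_{12}\in P_v$ and $E_{13}\in Q_v$. This contradicts Step~3.
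\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $\F$ is algebraically closed. Suppose that $A$ is not Jordan. Let $B$ be the class of $a$ and put $J=\langle B\rangle$. By Corollary~\ref{cor:classes}, either $B$ is of Hall type, or $J$ is Jordan and $B$ is linked to another class. In the first case $r(a)=0$. In the second, $r(a)\in\{0,1,3,7\}$ by Proposition~\ref{prop:dim}. So (ii) fails.

Suppose that (i) holds. Then $N=\gen{a,b,c}\cong M_3(\F)^+$ by Theorem~\ref{thm:GS}. Let $Y$ be the union of $B$ and the classes orthogonal to it. Since the two given lines are solid, $b,c\in Y$. By Lemma~\ref{lem:curves}(iii), $Y$ is closed and $J$ is an ideal of $\langle Y\rangle$. So $N\cap J$ is a non-zero ideal of $N$, and $N\subseteq J$. The form is non-degenerate on $N$, so $B$ is not of Hall type. This contradicts Proposition~\ref{prop:dim}.

Suppose that (iii) holds. By Lemma~\ref{lem:basic}(iii), $D_{a,x}$ is a derivation for every $x$, so all lines through $a$ are solid. Then no class is linked to $B$, and $B=\Omega$. All axes are conjugate to $a$ by Lemma~\ref{lem:curves}(ii). Hence all lines are solid, contrary to Theorem~\ref{thm:D}(iii).
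\end{proof}

\begin{remark}
If $\dim A/A^\perp>36$, then condition (ii) is also necessary. Indeed, let $A$ be connected and Jordan, and let $T$ be the $\half$-eigenspace of $a$ in $A/A^\perp$, so that $r(a)=\dim T$. By the Peirce rules $\F a+T+T^2$ is an ideal, and by connectedness it equals $A/A^\perp$. If $r(a)\leq7$, its dimension is at most $1+7+28$.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}
Let $\mathbb{O}$ be the octonion algebra over the algebraically closed field $\F$, with norm $n(x)=\langle x,x\rangle$. Take copies $V_i$ of $\mathbb{O}$, with $i\in\{1,2,3\}$ read modulo $3$. For $x\in V_i$ and $y\in V_{i+1}$, put $x\bullet y=y\bullet x=\overline{xy}\in V_{i+2}$. If $x,y,z$ lie in three different copies, the standard identities of \cite[Chapter~1]{SV} show that $\langle x\bullet y,z\rangle$ is symmetric in $x,y,z$, and that
\[ n(x\bullet y)=n(x)n(y),\qquad x\bullet(x\bullet y)=n(x)y. \]
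For $x\in V_i$ of norm $1$, define an isometric involution $s_x$ of $V_1\oplus V_2\oplus V_3$ by $s_xx'=2\langle x,x'\rangle x-x'$ on $V_i$ and $s_xy=x\bullet y$ on the other two copies. Linearizing the second identity gives
\[ s_xx'\bullet s_xy=2\langle x,x'\rangle y-x'\bullet(x\bullet y)=s_x(x'\bullet y). \]
So $s_x$ preserves the trilinear form, and hence all the products $\bullet$.

Let $\mathcal A=S^2V_1\oplus S^2V_2\oplus S^2V_3$. We write $\odot$ for the symmetric product and put $[x]=x\odot x$. For $x,x'$ in the same copy and $y$ in a different one, define
\begin{align*}
[x][x']&=\langle x,x'\rangle\,x\odot x', & ([x],[x'])&=\langle x,x'\rangle^2,\\
[x][y]&=\tfrac14\bigl(n(y)[x]+n(x)[y]-[x\bullet y]\bigr), & ([x],[y])&=\tfrac14n(x)n(y).
\end{align*}
These expressions are quadratic in each variable, so they define a commutative product and a symmetric bilinear form on $\mathcal A$. Each $s_x$ induces an isometric automorphism of $\mathcal A$. The formulas show that
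\[ [s_xz]=[z]+4([x],[z])[x]-4[x][z] \]
for $z$ in any of the three copies. By Lemma~\ref{lem:construct}, $[x]$ is an axis whenever $n(x)=1$, and $s_x$ induces its Miyamoto involution.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose a quaternion subalgebra $\mathbb H\subseteq\mathbb O$ with standard orthonormal basis $1,\mathbf i,\mathbf j,\mathbf k$, and put $\mathbb K=\F+\F\mathbf i$. For $r=0,1,3,7$, let $U$ be the set of elements of norm $1$ in
\[ \F\cup\F\mathbf i\cup\F\mathbf j\cup\F\mathbf k,\qquad \mathbb K\cup\mathbb K\mathbf j,\qquad\mathbb H,\qquad\mathbb O, \]
respectively. Let $Y_i$ be the set of axes $[x]$ with $x$ in the copy of $U$ in $V_i$. Each of the four displayed sets is a union of mutually orthogonal subspaces, and is closed under multiplication and conjugation. So $Y=Y_1\cup Y_2\cup Y_3$ is closed, and $A=\langle Y\rangle$ is a connected primitive axial algebra of Jordan type $\half$.

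Let $e,f,g\in Y_1$ be the pairwise orthogonal idempotents $[1],[\mathbf i],[\mathbf j]$. Define a linear form $\delta$ by $\delta([x])=0$, $n(x)$, $-n(x)$ for $x$ in $V_1$, $V_2$, $V_3$, respectively. Then $\delta(az)=\half\delta(z)$ for $a\in Y_1$ and $z\in A$. Hence $e(f(gc))\neq0$ for all $c\in Y_2\cup Y_3$. In a Jordan algebra, the Peirce decomposition gives $L_eL_fL_g=0$. So no subalgebra containing $e,f,g,c$ is Jordan.

It remains to compute $r(e)$ in $A$. Let $B$ be the class of $e$, and suppose that it contains some $c\in Y_2\cup Y_3$. The axes $f$ and $g$ are orthogonal to $e$ but not to $c$, so they lie in $B$ by Corollary~\ref{cor:classes}(i). Then $B$ is not of Hall type and $\langle B\rangle$ is Jordan, a contradiction. So every $c\in Y_2\cup Y_3$ lies in a class linked to $B$. By \eqref{eq:const} and Corollary~\ref{cor:classes}(ii), $S(e)\perp Y_2\cup Y_3$.

Write $A_{1/2}(e)=T_1\oplus T'$, with $T_1\subseteq\langle Y_1\rangle$ and $T'\subseteq\langle Y_2\cup Y_3\rangle$. This sum is orthogonal by \eqref{eq:const}, and $S(e)\perp T'$. Hence $r(e)\leq\dim T_1$. For $x=\lambda1+x_0$ with $x_0\perp1$, we have $\pi_e([x])=2\lambda\,1\odot x_0$. So $T_1=1\odot W$, where $W$ is the orthogonal complement of $1$ in $\F$, $\mathbb K$, $\mathbb H$ or $\mathbb O$. This space is non-degenerate of dimension $r$. It is already spanned by the projections of those $[x]\in Y_1$ with $(e,[x])=\lambda^2\neq\tfrac14$. Thus $T_1\subseteq S(e)$, and $r(e)=r$.
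\end{proof}

\section{Proof of Theorem~\ref{thm:forest}}
\subsection{Hall triple systems}
In this subsection $\kar\F=3$. A \emph{Hall triple system} is a set $P$ with a commutative operation $*$ such that
\[ a*a=a,\qquad a*(a*b)=b,\qquad a*(b*c)=(a*b)*(a*c). \]
Its Matsuo algebra $\F P$ has basis $P$ and product $ab=a+b-a*b$. By Lemma~\ref{lem:construct}, applied to the form with $(a,b)=1$ for all $a,b\in P$, the points are axes and $b^{\tau_a}=a*b$. We need the classical fact that a Hall triple system generated by four points has at most $81$ points; equivalently, a $3$-generated commutative Moufang loop of exponent $3$ has order at most $81$. See \cite{H} and \cite[Chapter~VIII]{B}.

The following systems are subdirect products of copies of the classical one on $81$ points. For $n\geq3$, let $V=\F_3^n$, $Z=\bigwedge^3V$ and $P_n=V\times Z$, and define
\begin{gather*}
\gamma(x,y)=\sum_{i<j<k}(x_i-y_i)(x_jy_k-x_ky_j)\,e_i\wedge e_j\wedge e_k,\\
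(x,\xi)*(y,\eta)=(-x-y,\,-\xi-\eta+\gamma(x,y)).
\end{gather*}
Write $\bar a\in V$ for the first coordinate of a point $a$. Put $o=(0,0)$ and $X_n=\{o,(e_1,0),\dots,(e_n,0)\}$. For $p\in V$ and $\kappa\in Z$, a \emph{$(p,\kappa)$-sum} is an element of $\F P_n$ of the form $\sum_{j\in\F_3}(p,\theta+j\kappa)$ with $\theta\in Z$.

\begin{lemma}\label{lem:hall}
The set $P_n$ is a Hall triple system generated by $X_n$. For points $a,b,c,d$, put
\[ v=\bar b-\bar a,\qquad p=v-\bar c-\bar d,\qquad\kappa=v\wedge(\bar c-\bar a)\wedge(\bar d-\bar a). \]
Then $\Delta(a,b;c,d)$ is a $(p+v,\kappa)$-sum minus a $(p,\kappa)$-sum.
\end{lemma}
\begin{proof}
Each coordinate of $\gamma(x,y)$ has the form $\lambda(x-y)\omega(x,y)$, with $\lambda$ linear and $\omega$ alternating. So $\gamma(x,x)=0$ and $\gamma(x,y)=\gamma(y,x)=\gamma(x,-x-y)$, which gives all axioms except the last. The last one amounts to
\[ \gamma(x,-y-z)-\gamma(y,z)=\gamma(-x-y,-x-z)-\gamma(x,y)-\gamma(x,z), \]
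and both sides have coordinate $-\lambda(x+y+z)\omega(x,y+z)-\lambda(y-z)\omega(y,z)$.

Extend $*$ bilinearly, so that $xy=w(y)x+w(x)y-x*y$ on $\F P_n$, where $w$ is the sum of the coefficients. Then $D_{a,b}x=a*(b*x)-b*(a*x)$ and $w\circ D_{a,b}=0$. It follows that $\Delta(a,b;c,d)$ is the negative of the same expression formed with $*$. By \eqref{eq:H},
\[ \Delta(a,b;c,d)=H_*(a;b,c,d)-H_*(b;a,c,d), \]
where $H_*$ is $H$ formed with $*$.

For $b=(x,\xi)$, $c=(y,\eta)$ and $d=(z,\zeta)$ we have
\[ b*(o*(c*d))=\bigl(-x-y-z,\,-\xi-\eta-\zeta+h(x,y,z)\bigr), \]
where $h(x,y,z)=\gamma(y,z)+\gamma(x,y+z)$. The difference $h(z,x,y)-h(x,y,z)$ has coordinate $\lambda(x)\omega(y,z)+\lambda(y)\omega(z,x)+\lambda(z)\omega(x,y)$, so it equals $x\wedge y\wedge z$. Thus $H_*(o;b,c,d)$ is a $(-x-y-z,\,x\wedge y\wedge z)$-sum.

For general $a$ we apply $\tau_{a*o}$. It interchanges $a$ and $o$, induces $x\mapsto\bar a-x$ on $V$, and acts on each fibre by $\xi\mapsto\text{const}-\xi$. So $H_*(a;b,c,d)$ is an $(\bar a-\bar b-\bar c-\bar d,\kappa)$-sum, and $\bar a-\bar b-\bar c-\bar d=p+v$. Interchanging $a$ and $b$ only changes the sign of $\kappa$, so $H_*(b;a,c,d)$ is a $(p,\kappa)$-sum.

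Finally, the subsystem generated by $X_n$ projects onto $V$. For each $\kappa=e_i\wedge e_j\wedge e_k$, the computation above shows that it contains two points $(q,\theta)$ and $(q,\theta+\kappa)$. Since $(q,\theta+\kappa)*((q,\theta)*(x,\xi))=(x,\xi-\kappa)$, it is all of $P_n$.
\end{proof}

\begin{corollary}\label{cor:four}
Let $I$ be an ideal of $\F P_3$. Suppose that there is a tree on $X_3$ such that $D_{a,b}$ induces a derivation of $\F P_3/I$ for each edge $\{a,b\}$. Then $\Delta$ vanishes on $\F P_3/I$.
\end{corollary}
\begin{proof}
Here $\dim Z=1$. So a $(p,\kappa)$-sum is $0$ if $\kappa=0$, and otherwise it is the sum $s(p)$ of the fibre over $p$. For an edge $\{a,b\}$, apply Lemma~\ref{lem:hall} with $c,d$ the other two points of $X_3$. This gives $s(p+\bar b-\bar a)-s(p)\in I$ for one $p$. The ideal $I$ is invariant under Miyamoto involutions, and their products induce all translations of $V$, so this holds for all $p$. The three vectors $\bar b-\bar a$ span $V$. Hence $s$ is constant modulo $I$, and Lemma~\ref{lem:hall} gives the result.
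\end{proof}

\subsection{Reduction to one class}
Now let $(A,X)$ satisfy the hypothesis of Theorem~\ref{thm:forest}, with $\F$ algebraically closed of any characteristic other than $2$. Let $B_i$ be the classes that meet $X$. Each component of the projection graph lies in one class. So the $B_i$ are mutually orthogonal, by Corollary~\ref{cor:classes}(i). By Lemma~\ref{lem:curves}(iii) their union $Y$ is closed, and so it spans $A$.

\begin{lemma}\label{lem:reduce}
If all the algebras $\gen{X\cap B_i}$ are Jordan, then so is $A$.
\end{lemma}
\begin{proof}
Let $N$ be the space of all $x$ such that $D_{x,y}$ is a derivation for every $y\in A$. It is invariant under $\Aut(A)$. By \eqref{eq:cyclic}, $\Delta$ vanishes whenever one of its four arguments lies in $N$.

Let $b\in B_i$ and $c\in B_j$ with $i\neq j$. Then $bc\in\langle B_i\rangle\cap\langle B_j\rangle$ by Lemma~\ref{lem:curves}(iii). Each $y\in Y$ is orthogonal to $B_i$ or to $B_j$, so $D_{bc,y}$ is a derivation. Hence $bc\in N$, and $b^{\tau_c}\equiv b\pmod N$.

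Let $Y_i$ be the smallest closed set containing $X\cap B_i$. By induction on word length, every conjugate of a generator under $\langle\tau_x\mid x\in X\rangle$ is congruent modulo $N$ to an element of some $Y_i$. These conjugates span $A$. By Theorem~\ref{thm:D}, it is therefore enough to show that $\Delta(a,b;c,d)=0$ for $a,b,c,d\in\bigcup_iY_i$.

If $a,b$ lie in different classes, this holds because $(a,b)=0$. If $a,b\in Y_i$ and $c\notin Y_i$, it then follows from \eqref{eq:cyclic}, and likewise if $d\notin Y_i$. If all four axes lie in $Y_i$, it holds by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We extend scalars to an algebraic closure and keep the notation above. Two axes $a,b\in Y$ generate a solid line, unless they lie in the same class of Hall type. In that case $a-b$ is orthogonal to $Y$, so $a-b\in A^\perp$. By Theorem~\ref{thm:D}, $A/A^\perp$ is Jordan.

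Suppose that $A$ is not Jordan. By Lemma~\ref{lem:reduce}, there is a class $B$ such that $X_0=X\cap B$ generates a non-Jordan algebra. By Corollary~\ref{cor:classes}(ii), $B$ is of Hall type. So $\kar\F=3$, and $X_0$ is a single component of the projection graph.

Fix $b\in X_0$. The linear form $w=(b,\cdot)$ is defined over the original field, and it is $1$ on $B$ and $0$ on $Y\setminus B$. For $x,y\in Y$, Lemma~\ref{lem:basic}(ii) gives
\[ w(xy)=\tfrac14w(y-y^{\tau_x})+(x,y)w(x)=w(x)w(y), \]
so $w$ is a homomorphism.

By Lemma~\ref{lem:basic}(ii) again, $B$ is a Hall triple system for $x*y=x^{\tau_y}$, and $xy=x+y-x*y$ on $B$. Suppose that $|X_0|\leq4$. As $P_3$ has $81$ points, it is the free Hall triple system on $X_3$. So there is a surjective homomorphism $\F P_3\to\gen{X_0}$ that maps $X_3$ onto $X_0$. The given tree on $X_0$ lifts to a tree on $X_3$ if we also allow edges between points with the same image. By Corollary~\ref{cor:four} and Theorem~\ref{thm:D}, $\gen{X_0}$ is Jordan. This contradiction shows that $|X_0|\geq5$.
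\end{proof}

\section{Proof of Theorem~\ref{thm:three}}
Let $\kar\F=3$. We construct quotients of $\F P_n$ in which solidity is decided by one polynomial. Fix a non-zero polynomial $\Phi(x,\xi)$ over $\F_3$ that is a linear form in $x\in V$ and a quadratic form in $\xi\in Z$. Let $\mathcal F$ be the space of functions $P_n\to\F$ of the shape
\begin{equation}\label{eq:functions}
\varphi(x,\xi)=\lambda\Phi(x,\xi)+Q(\xi)+\chi_x(\xi).
\end{equation}
Here $\lambda\in\F$, $Q$ is a quadratic form, and $\chi_x$ is an arbitrary affine function for each $x\in V$, all with coefficients in $\F$. We regard these functions as linear forms on $\F P_n$, and write $I$ for their common kernel.

\begin{proposition}\label{prop:quotient}
The space $I$ is an ideal, and $A_\Phi=\F P_n/I$ is a connected primitive axial algebra of Jordan type $\half$, generated by the image of $X_n$. Two points $a,b$ generate a solid line of $A_\Phi$ if and only if $v=\bar b-\bar a$ satisfies
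\begin{equation}\label{eq:test}
\Phi(v,\,v\wedge y\wedge z)=0\qquad\text{for all }y,z\in V.
\end{equation}
\end{proposition}
\begin{proof}
For $\varphi$ as in \eqref{eq:functions} and $a\in P_n$, the part of $\varphi(a*(x,\xi))$ that is quadratic in $\xi$ equals $-\lambda\Phi(x,\xi)-\lambda\Phi(\bar a,\xi)+Q(\xi)$. So $\mathcal F$ and $I$ are invariant under $\tau_a$. The constant function $1$ lies in $\mathcal F$, so $(a,u)=0$ for $u\in I$. Hence $au=u-u^{\tau_a}\in I$, and $I$ is an ideal. The points have non-zero images, which are distinct because $\mathcal F$ separates points. These images are axes, and the form takes the value $1$ on every pair of them. By Lemma~\ref{lem:hall}, the image of $X_n$ generates $A_\Phi$.

Summing over $j\in\F_3$, we have $\sum1=\sum j=0$ and $\sum j^2=-1$. So $\varphi$ takes the value $-\lambda\Phi(p,\kappa)-Q(\kappa)$ on every $(p,\kappa)$-sum. In the notation of Lemma~\ref{lem:hall}, this gives
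\[ \varphi\bigl(\Delta(a,b;c,d)\bigr)=-\lambda\Phi(v,\kappa). \]
Thus $D_{a,b}$ induces a derivation of $A_\Phi$ exactly when \eqref{eq:test} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $n=4$. Define coordinates on $Z$ by $e_i\wedge\xi=\xi_i\,e_1\wedge e_2\wedge e_3\wedge e_4$, and put
\[ \Phi(x,\xi)=x_1\xi_1^2+x_2\xi_2^2+x_3\xi_3^2+x_4\xi_4^2. \]
Then $\dim A_\Phi=\dim\mathcal F=1+10+81\cdot5=416$.

For $\kappa=v\wedge y\wedge z$ we have $\sum_iv_i\kappa_i=0$. Two distinct points of $X_4$ give $v=\pm e_i$ or $v=e_i-e_j$. In the first case $\kappa_i=0$, and in the second $\kappa_i=\kappa_j$. In both cases $\Phi(v,\kappa)=0$, so all ten lines between generators are solid.

On the other hand, let $v=e_1+e_2$, $y=e_3$ and $z=e_4$. Then $\kappa$ has coordinates $(1,-1,0,0)$, and $\Phi(v,\kappa)=2\neq0$. So the line through $o$ and $(e_1+e_2,0)$ is not solid, and $A_\Phi$ is not a Jordan algebra.
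\end{proof}

The same construction shows that no other choice of quadratically many lines repairs the criterion. By a \emph{word} we mean a formal expression $x^{\tau_{y_1}\cdots\tau_{y_k}}$ in generators $x,y_1,\dots,y_k$.

\begin{proposition}\label{prop:cubic}
Let $\kar\F=3$. Given fewer than $\binom n7/n^4$ pairs of words in $n+1$ generators, there is a connected $(n+1)$-generated primitive axial algebra of Jordan type $\half$ over $\F$ that is not Jordan, and in which each of these pairs generates a solid line.
\end{proposition}
\begin{proof}
Let $\xi_{ijk}$ be the standard coordinates on $Z$. For $E=\{i_1<\dots<i_7\}\subseteq\{1,\dots,n\}$, put $\Phi_E=x_{i_1}\xi_{i_2i_3i_4}\xi_{i_5i_6i_7}$, and consider $\Phi=\sum_Ec_E\Phi_E$ with $c_E\in\F_3$. Evaluated on $X_n$, each pair of words determines a vector $v\in V$. The vanishing of the quadratic form $\omega\mapsto\Phi(v,v\wedge\omega)$ on $\bigwedge^2V$ imposes at most $n^4$ linear conditions on the $c_E$. So we can satisfy \eqref{eq:test} for all the given pairs, with some $c_E\neq0$.

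For this $E$, take $v=e_{i_1}+e_{i_2}+e_{i_5}$, $y=e_{i_3}+e_{i_6}$ and $z=e_{i_4}+e_{i_7}$. Then $\Phi(v,v\wedge y\wedge z)=c_E\neq0$. By Proposition~\ref{prop:quotient}, $A_\Phi$ has a line that is not solid.
\end{proof}

\end{document}
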